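# LINKS, SATURATION AND CASTELNUOVO-MUMFORD REGULARITY

Claude

*Autonomous unpublished manuscript*

*Abstract.* We improve both parts of the regularity theorem of Chardin and Ulrich. For an ideal defining an equidimensional local complete intersection with Du Bois or F-pure singularities, the factorial coefficient in their bound is replaced by the dimension of the scheme. Over Gorenstein rings this is optimal. In characteristic zero, the Bertram-Ein-Lazarsfeld bound for the scheme is shown to allow arbitrary singularities along a curve, though not along a surface. We also show that the Macaulay bound, known for ideals of smooth varieties, fails by an unbounded factor for local complete intersections with rational singularities.

**Introduction.** Let $I\subset R=k[x_0,\dots,x_n]$ be generated by forms of degrees $d_1\ge\dots\ge d_t\ge1$, and suppose that $I$ is not a complete intersection. Let $S=\operatorname{Proj}(R/I)$ have dimension $m\ge1$ and codimension $r$. Put $\sigma=d_1+\dots+d_r-r$, and $d_i=1$ for $i>t$. For local complete intersections with rational singularities, Chardin and Ulrich ([CU, 4.7]) proved
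$$\operatorname{reg}(S)\le\sigma-1,\qquad \operatorname{reg}(R/I)\le\frac{(m+2)!}{2}(\sigma-1).$$
The first bound, for equidimensional $S$ in characteristic zero, extends [BEL]. The second holds for $r>1$, and also for F-rational singularities in positive characteristic.

De Fernex and Ein obtained the first bound whenever $(\mathbf P^n,rS)$ is log canonical ([dFE]). Niu gave a common generalization, which in particular permits finitely many points that are not log canonical ([N2]). In [CU] a curve of irrational points is allowed, but $S$ has to be a local complete intersection at its generic points. We require nothing along the curve (Theorem 4.1(a)).

**Theorem 0.1.** *Let $\operatorname{char}k=0$, and let $S$ be equidimensional of dimension at least two, without embedded components. If $(\mathbf P^n,(r-1)S)$ is Kawamata log terminal outside a closed set of dimension at most one, then $\operatorname{reg}(S)\le\sigma-1$. In particular this holds for all reduced equidimensional surfaces and all normal threefolds.*

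In the second bound, Fall lowered the coefficient to $(m+1)!$ ([Fa]). Niu proved the bound of [CU] for log canonical singularities, and conjectured that $\operatorname{reg}(R/I)\le(m+1)!\,\sigma$ if $S$ is a log canonical local complete intersection off a finite set ([N1]). We remove the factorial (Theorem 4.1(b)) and prove the conjecture for $n\ge3$.

**Theorem 0.2.** *Let $k$ be any field and $S$ equidimensional. Assume that, outside finitely many closed points, $S$ is a local complete intersection that is Du Bois if $\operatorname{char}k=0$ and F-pure if $\operatorname{char}k>0$. Then*
$$\operatorname{reg}(R/I)\le m(\sigma-1)+d_{r+1}+d_{r+2}-2.$$

As in [CU], we work over any standard graded Gorenstein ring and allow components of different dimensions. In that setting equality occurs for every $m$ (Example 5.1).

For smooth complex $S$, Ein, Hà and Lazarsfeld proved the Macaulay bound $\operatorname{reg}(R/I)\le\sum_{i=1}^{n+1}(d_i-1)$ ([EHL]), which is usually smaller. Corollary 4.3 interpolates between their bound and ours. Theirs does not extend to the schemes considered in [CU] (Example 5.2):

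**Theorem 0.3.** *For each integer $e\ge3$ and each $\varepsilon>0$ there is an ideal $I$ defining a complex local complete intersection variety of dimension $2e^2+e-1$, with rational singularities, such that $\operatorname{reg}(R/I)>(e/2-\varepsilon)(n+1)d_1$.*

Over polynomial rings the best coefficient of $\sigma$ therefore has order between $\sqrt m$ and $m$. We do not determine it.

The strategy for Theorem 0.2 is to cut by annihilators of cohomology that come from liaison. It is due to Chardin ([Ch]), following Miyazaki, Nagel, Schenzel and Vogel (see [NS]). His results concern unmixed ideals. For instance, they give $\operatorname{reg}(S)\le(m+1)(\sigma-1)+1$ for isolated singularities. We reach $R/I$ by showing that these annihilators kill every submodule of dimension at most one, and still do so after cutting.

Theorem 0.1 builds on the multiplier ideal arguments of [dFE] and [N2], in particular on a lemma of Ein in [N2]. The new step is to make the error term a module over a curve whose cohomology is controlled by a second multiplier ideal.

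**1. Annihilators supplied by links.** From now on $R$ is a standard graded Gorenstein $k$-algebra of dimension $n+1$ with homogeneous maximal ideal $\mathfrak m$, and $Z=\operatorname{Proj}R$. The ideal $I=(f_1,\dots,f_t)$ has height $r\ge1$, the degrees $d_i$ are as above, and $S=\operatorname{Proj}(R/I)$ has dimension $m=n-r\ge1$. Set
$$\sigma_s=\operatorname{reg}(R)+\sum_{i=1}^s(d_i-1),\qquad \sigma=\sigma_r .$$

We write $a_q(M)$ for the top degree of $H^q_{\mathfrak m}(M)$. Thus $\operatorname{reg}(M)=\max_q\{a_q(M)+q\}$, and $\omega_R=R(a(R))$ with $a(R)=\operatorname{reg}(R)-n-1$. We put $\operatorname{reg}(S)=\operatorname{reg}(R/I^{sat})$. The ideal $I^{top}$ is the intersection of the primary components of $I$ of height $r$, and it defines $S^{top}$. Finally, $U(M)$ is the largest submodule of $M$ of Krull dimension at most one.

*Definition.* A point $x\in S$ is *mild* if $I_x$ is generated by a regular sequence, and $\mathcal O_{S,x}$ is Du Bois (in characteristic zero) or F-pure (in positive characteristic).

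At a mild point $S$ is reduced and Gorenstein. Rational and log canonical singularities are Du Bois ([Ko], [KK]), and Gorenstein F-rational rings are F-pure.

The next lemma is well known in various forms. In positive characteristic the argument is Keeler's ([Ke]).

**Lemma 1.1.** *Let $X\subset\mathbf P^N_k$ be reduced of pure dimension $i\ge1$. If $\mathcal O_{X,x}$ is Du Bois or F-pure, then $\omega_X(i+1)$ is generated at $x$ by global sections.*

*Proof.* By flat base change and descent we may assume that $k=\mathbf C$, or that $k$ is finitely generated over $\mathbf F_p$. It suffices to find a coherent sheaf $\mathcal G$ on $X$ with $H^q(\mathcal G(j))=0$ for $q,j>0$, and a map $\mathcal G\to\omega_X$ that is onto at $x$. Indeed $\mathcal G$ is then $(i+1)$-regular, so $\mathcal G(i+1)$ is globally generated.

In characteristic $p$, the iterated Frobenius $\mathcal O_X\to F^e_*\mathcal O_X$ splits at $x$. Hence its dual $F^e_*\omega_X\to\omega_X$ is onto at $x$. By Serre vanishing we can take $\mathcal G=F^e_*\omega_X$ with $e\gg0$.

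Over $\mathbf C$, assume as we may that $c=N-i\ge2$. Let $\mu:P\to\mathbf P^N$ be a log resolution of $X$ that is an isomorphism off $X$, and let $E$ be the reduced preimage of $X$. Schwede's criterion ([Sc]) says that $\mathcal O_X\to \mathbf R\mu_*\mathcal O_E$ is an isomorphism at Du Bois points. By duality, $\mathcal G=R^{c-1}\mu_*\omega_E\to\omega_X$ is an isomorphism at $x$. Grauert-Riemenschneider vanishing gives $\mathcal G\simeq R^{c-1}\mu_*\omega_P(E)$. Ample twists of the sheaves $R^j\mu_*\omega_P(E)$ have no higher cohomology, by [Fu, Theorem 6.3]. $\square$

Let $i\ge1$ be the dimension of an irreducible component of $S$, and set $s=n-i$. Let $Q_i$ be the intersection of the minimal primes of $I$ of height $s$, and $S_i=\operatorname{Proj}(R/Q_i)$. In what follows the index $i$ of $Q_i$ ranges only over such dimensions.

Let $\mathbf a$ be a subsequence of $f_1,\dots,f_t$ of length $s$, with sum of degrees $|\mathbf a|$. Lift $R/(\mathbf a)\to R/Q_i$ to a map from the Koszul complex of $\mathbf a$ to a graded free resolution of $R/Q_i$. Dualizing into a graded module $M$ gives a homogeneous map, natural in $M$,
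$$\theta_M:\operatorname{Ext}^s_R(R/Q_i,M)\longrightarrow (M/\mathbf aM)(|\mathbf a|).$$
Let $L_i\subset R$ be the sum, over all $\mathbf a$, of the preimages of the images of $\theta_R$. When $\mathbf a$ is a regular sequence, the corresponding summand is the link $(\mathbf a):Q_i$. The construction commutes with purely transcendental extensions of $k$.

**Proposition 1.2.** (a) *If $x\in S_i$ is a mild point of $S$, then $L_i$ contains a form of degree at most $\sigma_{n-i}$ that does not vanish at $x$.*

(b) *Let $\bar R$ be a graded Cohen-Macaulay factor ring of $R$ with $\operatorname{ht}Q_i\bar R=n-i$ and $\dim\bar R/Q_i\bar R\ge2$. Then $L_i$ annihilates $U(\bar R/I\bar R)$.*

*Proof.* (a) Near $x$ we have $S=S_i$, and some $\mathbf a$ generates $I_x$. For this $\mathbf a$ the Koszul complex is a resolution at $x$, so $\theta_R$ is an isomorphism there.

The canonical module $\operatorname{Ext}^s_R(R/Q_i,R)(a(R))$ has depth at least two, hence equals $\bigoplus_jH^0(\omega_{S_i}(j))$. By Lemma 1.1, $\operatorname{Ext}^s_R(R/Q_i,R)$ is generated at $x$ by elements of degree $i+1+a(R)=\operatorname{reg}(R)-s$. Their images have degree $\operatorname{reg}(R)-s+|\mathbf a|\le\sigma_s$.

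(b) Choose a homogeneous $\bar R$-regular sequence $\beta$ of length $s$ in $Q_i$. Then
$$N:=\operatorname{Ext}^s_R(R/Q_i,\bar R)\simeq\operatorname{Hom}_R(R/Q_i,\bar R/\beta\bar R)$$
up to a shift. So $N$ embeds in a Cohen-Macaulay module of dimension at least two, and $U(N)=0$.

Let $g\in R$ represent $\theta_R(\eta)$, and let $\bar\eta$ be the image of $\eta$ in $N$. Suppose that $z\in\bar R$ represents an element of $U(\bar R/I\bar R)$. Since $IN=0$, we get $z\bar\eta\in U(N)=0$. Applying $\theta_{\bar R}$ gives $zg\in\mathbf a\bar R\subset I\bar R$. $\square$

**2. The case of curves.** Our induction ends with the following variant of [CU, 2.2].

**Proposition 2.1.** *Assume that $m=1$ and that $I$ is not a complete intersection. Suppose that $I^{top}$ is radical, and that $I_{\mathfrak p}$ is generated by $r$ elements for each prime $\mathfrak p\supset I$ of height $r$. Then $\operatorname{reg}(R/I)\le\sigma_{r+2}-1$.*

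*Proof.* After adjoining an indeterminate, $k$ is infinite. Adding general multiples of later generators to earlier ones, we may assume that $f_1,\dots,f_r$ is a regular sequence generating each such $I_{\mathfrak p}$. The ring $C=R/(f_1,\dots,f_r)$ is Gorenstein of dimension two, with $a:=a(C)=\sigma-2$.

Put $\mathfrak a=IC\ne0$, $J=0:_C\mathfrak a$, $C'=C/J$ and $B=R/I^{top}$. Then $\omega_{R/I}=\omega_B=J(a)$ and $\omega_{C'}=(0:_CJ)(a)$. As $J$ and $0:_CJ$ are proper ideals,
$$a_2(R/I)\le a-1,\qquad a_2(C')\le a-1 .$$
The module $H^2_{\mathfrak m}(\omega_B)$ is dual to $\operatorname{End}(\omega_B)$. This ring lies in the normalization of the reduced ring $B$, so it vanishes in negative degrees. Hence $a_1(C')\le a_2(J)\le a$.

Consider the exact sequence
$$0\to M\to\bigoplus_{i=r+1}^tC'(-d_i)\to\mathfrak a\to0 .$$
At each minimal prime of $C$, either $\mathfrak a$ and $C'$ both vanish or $\mathfrak a$ is the unit ideal. So the Koszul relations give a map $\bigoplus_{r<i<j\le t}C'(-d_i-d_j)\to M$ whose cokernel has dimension at most one. Therefore $a_2(M)\le a-1+d_{r+1}+d_{r+2}$. It follows that
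$$a_1(R/I)\le a_2(\mathfrak a)\le a-1+d_{r+1},$$
$$a_0(R/I)=a_1(\mathfrak a)\le\max\{a+d_{r+1},\ a-1+d_{r+1}+d_{r+2}\}=\sigma_{r+2}-1 .$$
Together with the estimate for $a_2(R/I)$, this proves the proposition. $\square$

**3. Vanishing on a general complete intersection.** In this section $\operatorname{char}k=0$ and $Z$ is normal. Let $\mu:\tilde Z\to Z$ be a log resolution of $I$ that is an isomorphism over $Z^\circ=Z_{reg}\setminus S$. Write $I\mathcal O_{\tilde Z}=\mathcal O(-F)$, and let $H$ be the pullback of the hyperplane class.

For an integer $c\ge0$, the pair $(Z,cS)$ is Kawamata log terminal (*klt*) at $x$ exactly when $K_{\tilde Z/Z}-cF$ is effective over a neighborhood of $x$.

*Remark 3.1.* (i) If $Z$ is klt and $(Z,rS)$ is log canonical at $x$, then $(Z,(r-1)S)$ is klt at $x$.

(ii) Suppose that near $x$ the scheme $S$ is defined by a regular sequence of length $s$ and has rational singularities. Then $(Z,(s-1)S)$ is klt at $x$. Indeed, the blowup $Z'$ of $S$ is Gorenstein there, and its exceptional divisor is a projective bundle over $S$. So $Z'$ has rational singularities over a neighborhood of $x$ by [El], as in [CU, 3.10]. Hence $K_{\tilde Z/Z}-(s-1)F=K_{\tilde Z/Z'}$ is effective there.

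**Proposition 3.2.** *Let $m\ge2$. Assume that $(Z,(r-1)S)$ is klt outside a closed set of dimension at most one, and that $(Z,rS)$ is klt at each non-closed point where $S$ differs from $S^{top}$. Then*
$$a_q(R/I^{top})\le\sigma-m-1\quad\text{for } 1\le q\le m .$$

*Proof.* We may assume that $k$ is algebraically closed. For $i=1,\dots,r-1$ in turn, choose a general form $\alpha_i$ of degree $d_i$ in $(f_i,\dots,f_t)$. Then $I=(\alpha_1,\dots,\alpha_i,f_{i+1},\dots,f_t)$.

View $\alpha_i$ as a section of $\mathcal O(d_iH-F)$, and let $\tilde Y_i\subset\tilde Z$ be the zero scheme of the first $i$ of these sections. The forms of degree $d_i$ in $(f_i,\dots,f_t)$ generate $\mathcal O(d_iH-F)$ on $\tilde Y_{i-1}$. Hence $\tilde Y=\tilde Y_{r-1}$ is smooth by Bertini's theorem, and $d_rH-F$ is nef on it.

Let $Y=V(\alpha_1,\dots,\alpha_{r-1})\subset Z$. By generality, and because $\dim S=m$, every component of $Y$ and of $\tilde Y$ meets $Z^\circ$. So $Y$ is a reduced complete intersection in $Z$ of dimension $m+1$, and $\nu:\tilde Y\to Y$ is a resolution. Adjunction gives
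$$\omega_Y=\mathcal O_Y(b),\qquad\omega_{\tilde Y}=\nu^*\omega_Y(\Delta),$$
compatibly over $Z^\circ$, where $b=a(R)+d_1+\dots+d_{r-1}$ and $\Delta=(K_{\tilde Z/Z}-(r-1)F)|_{\tilde Y}$.

For $c=0,1$ set $\mathcal J_c=\nu_*\mathcal O(\Delta-cF)$. These are ideals of $\mathcal O_Y$, since $\nu_*\omega_{\tilde Y}\subset\omega_Y$. The ideal $\mathcal J_c$ is trivial wherever $(Z,(r-1+c)S)$ is klt, and
$$I\mathcal J_0\subset\mathcal J_1 .$$
The absolute and relative Kawamata-Viehweg theorems give
$$H^q(Y,\mathcal J_c(j))=0\quad\text{for } q>0,\ j>b+cd_r. \tag{1}$$

The subscheme $V$ defined by $\mathcal J_0$ has dimension at most one. As $Y$ is arithmetically Cohen-Macaulay, $H^1(\mathcal O_Y(j))=0$ for all $j$. So (1) yields
$$H^1(\mathcal O_V(j))=0\quad\text{for } j>b. \tag{2}$$

Since $\mathcal J_0$ is a $\nu_*\mathcal O_{\tilde Y}$-module, $Y$ is normal off $V$. The generic points of $S^{top}$ lie off $V$ and have codimension one in $Y$. Over them $\nu$ is an isomorphism and $\mathcal J_1=I\mathcal O_Y$. Therefore $\mathcal J_1$ is contained in the ideal $\mathcal I$ of $S^{top}$ in $Y$.

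Because $I\mathcal J_0\subset\mathcal J_1$, the forms $f_r,\dots,f_t$ define a map
$$\bigoplus_{i=r}^t\mathcal O_V(-d_i)\longrightarrow\mathcal I/\mathcal J_1 .$$
At each non-closed point either $I\mathcal O_Y=\mathcal I$ or $\mathcal J_1=\mathcal O_Y$, so the cokernel has finite support. By (2), $(\mathcal I/\mathcal J_1)(j)$ has no higher cohomology for $j>b+d_r=\sigma-m-1$. By (1), neither does $\mathcal I(j)$.

Finally, $H^q_{\mathfrak m}(R/I^{top})_j\simeq H^q(Y,\mathcal I(j))$ for $1\le q\le m$, because the coordinate ring of $Y$ has depth $m+2$. $\square$

**4. The regularity bounds.** We can now prove the main result.

**Theorem 4.1.** *Let $R$, $I$ and $S$ be as in Section 1, and suppose that $I$ is not a complete intersection.*

(a) *If $\operatorname{char}k=0$, $Z$ is normal, and the hypotheses of Proposition 3.2 hold, then*
$$\operatorname{reg}(S^{top})\le\sigma-1 .$$

(b) *Assume that every non-closed point of $S$ is mild. Let $s_j$ be the largest codimension in $Z$ of an irreducible component of $S$ of dimension at least $j$. Then*
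$$\operatorname{reg}(R/I)\le\sigma_{r+2}-1+\sum_{j=1}^{m-1}(\sigma_{s_j}-1).$$
*If $m\ge2$, the same expression without the term $j=1$ bounds $\operatorname{reg}(S)$.*

Theorems 0.1 and 0.2 are special cases, the latter because $s_j=r$ for equidimensional $S$. For $m\ge2$, Remark 3.1 shows that (a) contains the inequality of [CU, 4.7(a)(iv)] and the regularity bounds of [dFE] and [N2, Corollary 1.2].

*Proof.* (a) Proposition 3.2 takes care of $a_q$ for $1\le q\le m$, and $H^0_{\mathfrak m}(R/I^{top})=0$. Let $\mathfrak b\subset I$ be a complete intersection of degrees $d_1,\dots,d_r$. Then
$$\omega_{R/I^{top}}=((\mathfrak b:I)/\mathfrak b)(\sigma-m-1).$$
Since $\mathfrak b:I\ne R$, we get $a_{m+1}(R/I^{top})\le\sigma-m-2$.

(b) We have $\sigma\ge1$, since otherwise $R$ is a polynomial ring and $I$ is generated by linear forms. For $1\le j\le m-1$, let $\Lambda_j$ be the component of degree $\sigma_{s_j}$ of the ideal $I+\sum_{i\ge j}L_i$. By Proposition 1.2(a),
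$$\text{no non-closed point of } S_i \text{ with } i\ge j \text{ is a base point of }\Lambda_j. \tag{3}$$

Moreover $\Lambda_j$ has no base point off $S$. This is clear if $d_1\le\sigma$. Otherwise $R$ is a polynomial ring, and either $r=1$ or $d_2=1$. The case $d_2=1$ would make $I$ a complete intersection. If $r=1$, then $Q_m=(h)$ is principal, and $L_m$ contains the forms $f_i/h$, whose degrees are at most $\sigma$.

A *generic element* of a space of forms is a linear combination of a basis whose coefficients are new indeterminates, adjoined to the ground field. We suppress these field extensions from the notation. A non-closed point of the extended scheme lies over a non-closed point of the original one.

For $0\le j\le m-1$, call $y_1,\dots,y_j$ *admissible* if each $y_l$ is a generic element either of $R_1$ or of $\Lambda_l$. Write
$$\bar R=R/(y_1,\dots,y_j),\qquad A=\bar R/I\bar R .$$
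By (3) and induction on $j$,
$$\dim\bar R/Q_i\bar R=i+1-j\ \text{ if } i\ge j,\qquad\dim\bar R/Q_i\bar R\le1\ \text{ if } i<j. \tag{4}$$
In particular $\dim A=m+1-j$, so no component of $\operatorname{Proj}\bar R$ lies in $S$. It follows inductively that admissible sequences are $R$-regular. Thus $\bar R$ is Gorenstein, $\operatorname{ht}I\bar R=r$, $\operatorname{ht}Q_i\bar R=n-i$ for $i\ge j$, and
$$\operatorname{reg}(\bar R)=\operatorname{reg}(R)+\sum_{l=1}^j(\deg y_l-1).$$

Suppose $j\le m-2$. Let $g$ be generic in $\Lambda_{j+1}$ and $\ell$ generic in $R_1$. Proposition 1.2(b) gives $gU(A)=0$. An associated prime of $A/U(A)$ has dimension at least two, so by (4) it contains some $Q_i$ with $i\ge j+1$. By (3) it does not contain $g$. Hence $g$ is regular on $A/U(A)$, and $U(A)\cap gA=gU(A)=0$. Therefore
$$U(A)\hookrightarrow A/gA, \tag{5}$$
and $a_0(A)\le a_0(A/gA)$. On the other hand $0:_A\ell$ has finite length, so $a_q(A)+1\le a_{q-1}(A/\ell A)$ for $q\ge1$. Altogether,
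$$\operatorname{reg}(A)\le\max\{\operatorname{reg}(A/gA),\ \operatorname{reg}(A/\ell A)\}. \tag{6}$$

Next we check that the image of $I$ never becomes a complete intersection. Suppose that it is one in $\bar R/(y)$, where $y$ is $g$ or $\ell$. Then $A/yA$ is Cohen-Macaulay of dimension at least two. If $y=g$, then $U(A)=0$ by (5). If $y=\ell$, then $H^0_{\mathfrak m}(A)=\ell H^0_{\mathfrak m}(A)$, so this module is zero. In both cases $y$ is $A$-regular. Hence $I\bar R\cap y\bar R=yI\bar R$, and $I\bar R$ was already generated by $r$ elements.

Finally let $j=m-1$. By (4), the generic point of a one-dimensional component of $\operatorname{Proj}A$ lies over a non-closed point $x\in S_m$, which is mild. So $I$ is generated there by $r$ elements. By (3), each equation $y_l=0$ can be solved at $x$ for one of its indeterminate coefficients. The local ring of $\operatorname{Proj}A$ at that generic point is therefore a localization of a polynomial ring over $\mathcal O_{S,x}$, and is reduced. Proposition 2.1, applied in $\bar R$, now gives
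$$\operatorname{reg}(A)\le\sigma_{r+2}-1+\sum_{l=1}^{m-1}(\deg y_l-1).$$
Since $\deg y_l\le\sigma_{s_l}$, repeated use of (6) proves the bound for $R/I$. The last assertion follows from $\operatorname{reg}(S)\le\operatorname{reg}(R/(I,\ell))$, by taking $y_1=\ell$. $\square$

**Corollary 4.2.** *Under the hypotheses of Theorem 4.1(b),*
$$\operatorname{reg}(R/I)\le m(\sigma-1)+\Big(2+\binom m2\Big)(d_{r+1}-1).$$
*If $R$ is a polynomial ring and $n\ge3$, this is at most $(m+1)!\,\sigma$, as conjectured in* [N1].

*Proof.* The first claim follows from $s_j\le r+m-j$. For the second, use $d_{r+1}-1\le\sigma/r$, and note that $r\ge2$ when $m=1$. $\square$

For $n=2$ the conjectured inequality fails, by the exceptional ideals of [CU, 2.2].

**Corollary 4.3.** *Let $R=\mathbf C[x_0,\dots,x_n]$ and $r\ge2$, with $I$ not a complete intersection. Assume that $S$ is a variety all of whose points are mild, and that its singular locus has dimension $w\le m-2$ (where $w=-1$ if $S$ is smooth). Then*
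$$\operatorname{reg}(R/I)\le\sum_{i=1}^{n-w}(d_i-1)+(w+1)(\sigma-1).$$

*Proof.* By Proposition 1.2(a), the systems $\Lambda_j$ have no base point on $S$. So for an admissible sequence of length $w+1$, Bertini's theorems show that $I+(y_1,\dots,y_{w+1})$ defines a smooth variety. Apply to this ideal the Macaulay bound of [EHL] quoted in the introduction, noting that $\deg y_l\le\sigma$ and $d_1\le\sigma$. Then use (6). $\square$

**5. Limits of the bounds.** The first example shows that Theorem 4.1(b) is sharp, and the second proves Theorem 0.3. The last two show that the exceptional loci in Theorem 4.1 cannot have larger dimension. On a projective bundle of quotients, $\xi$ denotes the tautological class and $h$ the hyperplane class of the base.

*Example 5.1.* Fix $m\ge1$ and $\sigma\ge\max\{m,2\}$. Let $P\subset k[x_0,\dots,x_m,u,v,z]$ be spanned by the monomials $x^\alpha u^iv^jz^l$ with $|\alpha|=i+j+\sigma l$, graded by $i+j+l$. This is a standard graded normal semigroup ring of dimension $m+3$. Its canonical module is spanned by the monomials with all exponents positive ([BH, 6.3.5]).

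Multiplication by $u^{\sigma-m-1}/(x_0\cdots x_mz)$ identifies $\omega_P(m+2-\sigma)$ with the ideal spanned by the monomials of $P$ divisible by $vu^{\sigma-m}$. The quotient $R$ of $P$ by this ideal is therefore Gorenstein of dimension $m+2$, with $a(R)=\sigma-m-2$ (see [BH, 3.3.18]). Thus $\operatorname{reg}(R)=\sigma$.

Let $I$ be generated by the linear forms $x_iv$ and $x_i^\sigma z$. Then $S=\operatorname{Proj}k[x_0u,\dots,x_mu]\simeq\mathbf P^m$. On the chart $x_iu\ne0$, the scheme $Z$ is an affine space in which $S$ is the hyperplane $x_i^{\sigma-1}z/u=0$. So Theorem 4.1(b) gives the bound $m(\sigma-1)$. It is attained, because
$$(x_0\cdots x_m)^{\sigma-1}u^{m(\sigma-1)-1}z$$
is a nonzero socle element of $R/I$ of that degree.

*Example 5.2.* Let $k=\mathbf C$, $e\ge3$, $\delta\ge e^2$ and $\rho>e$. Call an index $p\in\{0,\dots,\rho+e-1\}$ *inner* if $e\le p<\rho$, and *outer* otherwise. On $\mathbf P^e$, with coordinates $x_0,\dots,x_e$, define $E$ by
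$$0\to\mathcal O(-\delta)^\rho\to\mathcal O^{\rho-e}\oplus\mathcal O(1)^{2e}\to E\to0 .$$
The generators are $y_p\in H^0(E)$ for $p$ inner and $v_p\in H^0(E(-1))$ for $p$ outer. The relations are
$$\sum_{l=0}^ex_l^\delta T_{il}=0\qquad(0\le i<\rho),$$
where $T_{il}=y_{i+l}$ if $i+l$ is inner, and $T_{il}=x_lv_{i+l}$ otherwise. The relation matrix is banded and has rank $\rho$ everywhere, as one sees from the first nonzero $x_l$. So $E$ is locally free of rank $e$, and $\det E=\mathcal O(c)$ with $c=\rho\delta+2e$.

Let $Y=\mathbf P(\mathcal O(1)\oplus E^{\oplus2e})$. The $j$-th copy of $E$ gives sections $y^j_p$ of $\xi$ and $v^j_p$ of $\xi-h$. The summand $\mathcal O(1)$ gives one more section $u$ of $\xi-h$. Let $X$ be the matrix whose columns are $(x_lu)_l$ and the $(x_lv_p^j)_l$. Use the $y_p^j$ and the entries of $X$ as coordinates of $\mathbf P^n$, so that
$$n+1=2e(\rho-e)+(e+1)(4e^2+1).$$
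Each copy $T^j$ of $(T_{il})$ is now a $\rho\times(e+1)$ matrix of linear forms.

We claim that these coordinates embed $Y$ as the scheme defined by the $2\times2$ minors of $X$, the forms $\sum_lX_{ls}^\delta T^j_{il}$, and the maximal minors of the $T^j$. Indeed, suppose that $X=0$ and that $y_p^j$ is the first nonzero entry of $y^j$. Then rows $p-e,\dots,p$ of $T^j$ have nonzero determinant. So the charts $X_{ls}\ne0$ cover both schemes. On such a chart the first two sets of equations give exactly the corresponding chart of $Y$, and they imply the third set.

Let $\Phi$ be a general form of degree $e$ in the maximal minors of a generic $e\times2e$ matrix, and let $D$ be the affine hypersurface $\Phi=0$. The ideal of these minors has log canonical threshold $e+1$ ([Do]). On a log resolution where it becomes $\mathcal O(-B)$, with relative canonical divisor $K$, the divisor $K-eB$ is therefore effective. The strict transform $\tilde D$ is smooth by Bertini's theorem, and $K_{\tilde D/D}=(K-eB)|_{\tilde D}\ge0$. Hence $D$ has rational singularities, by Kempf's criterion.

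Applied to the $2e$ copies of $E$, the form $\Phi$ gives a section of $e^2\xi-Mh$, where $M=ec$. Its zero scheme $S\subset Y$ is a locally trivial bundle over $\mathbf P^e$, whose fibre has affine cone $\mathbf A^1\times D$. So $S$ is a local complete intersection variety of dimension $2e^2+e-1$ with rational singularities.

Choose $e$ sections of $E$ among the $y_p$ and $x_lv_p$. Their $2e$ copies form an $e\times2e$ matrix of linear forms on $\mathbf P^n$. Evaluating $\Phi$ on it gives a form of degree $e^2$ that restricts to $\pi^e\Phi$ on $Y$, where $\pi\in H^0(\det E)$ is the wedge product of the chosen sections. The various $\pi$ have no common zero. Taking general linear combinations, we obtain forms $G_0,\dots,G_e$ of degree $e^2$ with $G_i|_Y=q_i\Phi$, where $q_0,\dots,q_e\in\mathbf C[x]_M$ have no common zero.

Let $I$ be generated by the $G_i$ and the equations of $Y$. It defines $S$, and $d_1=\delta+1$.

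Let $q\notin(q_0,\dots,q_e)$ be a form in $x$ of the socle degree $(e+1)(M-1)$, and put $\kappa=eM+e^2-e-1$. Then $qu^{\kappa-e^2}\Phi$ is a section of $\kappa\xi$ that vanishes on $S$. It is not the restriction of an element of $I$. Otherwise, dividing by $\Phi$ and restricting to the copy of $\mathbf P^e$ on which all $y_p^j$ and $v_p^j$ vanish would give $q\in(q_0,\dots,q_e)$.

As $\rho,\delta\to\infty$, the ratio $\kappa/((n+1)d_1)$ tends to $e/2>1$. Once $\kappa\ge nd_1$, the bound of [BEL] for the smooth variety $Y$ shows that our section lifts to a form on $\mathbf P^n$. This form lies in $I^{sat}\setminus I$. Hence $\operatorname{reg}(R/I)\ge\kappa$, which proves Theorem 0.3.

*Example 5.3.* Over $\mathbf C$, let $\delta\ge3$ and $Y=\mathbf P(\mathcal O(1)\oplus\mathcal O(\delta)^3)$ over $\mathbf P^2$. It carries sections $u$ of $\xi-h$ and $y_0,y_1,y_2$ of $\xi-\delta h$. Embed $Y$ in $\mathbf P^{29}$ by the $x_lu$ and $x_l^{\delta-1}x_{l'}y_j$.

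Where $x_lu$ or $x_l^\delta y_j$ is nonzero, five of the affine coordinates are coordinates on $Y$, and the others are monomials of degree at most $\delta+1$ in them. The resulting binomials, together with the relations $(x_l^{\delta-1}x_{l'}y_j)^\delta=(x_l^\delta y_j)^{\delta-1}(x_{l'}^\delta y_j)$, cut out $Y$.

Let $g_0,g_1,g_2$ be general forms of degree $\delta$ in the $y_j$. Define $S\subset Y$ by the sections $x_l^{\delta^2}g_{l'}-x_{l'}^{\delta^2}g_l$, which are forms of degree $\delta$ on $\mathbf P^{29}$. Let $\mathcal Q$ be the cokernel of $(x_l^{\delta^2}):\mathcal O(-\delta^2)\to\mathcal O^3$. Then $S$ is the zero scheme of a section of the rank two bundle $\mathcal Q(\delta\xi-\delta^2h)$. By Bertini's theorem it is a reduced local complete intersection threefold, smooth off the plane $y=0$. Its Koszul resolution is
$$0\to\mathcal O(-2\delta\xi+\delta^2h)\to\mathcal Q(-\delta\xi)\to\mathcal I_{S/Y}\to0 .$$

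Twist by $\kappa\xi$, with $\kappa=\delta^2+\delta-3$. The first term has no $H^1$, while $H^1$ of the second contains $H^1(\mathbf P^2,\mathcal Q(\delta^2-3))\ne0$. Since $H^1(\mathcal O_Y(\kappa\xi))=0$, we get $H^1(\mathbf P^{29},\mathcal I_S(\kappa))\neq0$. Thus $\operatorname{reg}(S)\ge\delta^2+\delta-2$, whereas $\sigma\le26\delta$. So Theorem 0.1 fails if the exceptional locus is a surface.

*Example 5.4.* In Theorem 0.2 neither half of mildness can be dropped along a curve. Caviglia's ideal $(x^d,y^d,xz^{d-1}-yw^{d-1})$ defines a nonreduced local complete intersection curve, and its regularity has order $d^2$ (see [EHL, Introduction]).

For the other half, let $\mathfrak p=(g_1,\dots,g_\mu)\subset k[z_0,\dots,z_c]$ be the ideal of the rational normal curve, where $\mu=\binom c2$. In $R=k[x,y,z_0,\dots,z_c]$ take
$$I=(z_0,\dots,z_c)\mathfrak p+(xg_1,\ xg_2-yg_1,\ \dots,\ xg_\mu-yg_{\mu-1},\ yg_\mu).$$
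The module $\mathfrak pR/I$ has finite length. So $S$ is the cone over the curve with a line as vertex. It is a threefold with rational singularities, smooth off that line.

Over $k[x,y]$, the module $\mathfrak pR/I$ has $\mu$ generators of degree two and $\mu+1$ linear relations. Its component of degree $\mu+1$ has dimension at least $\mu^2-(\mu+1)(\mu-1)=1$. Hence $\operatorname{reg}(R/I)>\binom c2$, whereas $\sigma=2(c-1)$.
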